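\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Up}{U_q^+}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

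\begin{document}

\title[Prime and primitive ideals of $U_q^+$]{The prime and primitive ideals of the positive part\\ of a quantum affine algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive part $\Up$ of a quantum affine algebra is not noetherian and has infinite Gelfand-Kirillov dimension. For every affine type and transcendental $q$, we show that each proper prime quotient of $\Up$ is nevertheless a Goldie ring of finite Gelfand-Kirillov dimension, whose ring of fractions is a matrix algebra over the skew field of a quantum torus. The proof attaches to each non-zero prime ideal a finite set of real roots and a highest weight module over a `shifted' subalgebra. From these data: (a) the primitive ideals are characterized and parametrized; (b) the Goldie rank and the growth of every proper primitive quotient are computed; (c) for $\widehat{sl_2}$, the complete list of primitive ideals is given in closed form, both for $\Up$ and for the Freidel-Maillet algebra $\bar{\mathcal A}_q$.
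\end{abstract}

\maketitle

\section{Introduction}
The positive part $\Up$ of a quantum affine algebra is defined by the $q$-Serre relations alone, see Appendix \ref{apA}. For $\widehat{sl_2}$, it can be studied through Damiani's root vectors \cite{Da1} or through Terwilliger's alternating generators \cite{T1}. Baseilhac \cite{Bas} showed that the alternating central extension $\bar{\mathcal A}_q$ of $\Up$ \cite{T2} is a quadratic algebra of Freidel-Maillet type \cite{FM}. Its representations are thus the operator solutions of a Freidel-Maillet equation, and a family of quotients is obtained in \cite[Section 4]{Bas} by dressing a scalar solution. Other quotients are familiar, such as the quantum plane and the $q$-oscillator algebra. This leads to the problem of describing all quotients of $\Up$ that act faithfully on an irreducible module, for $\widehat{sl_2}$ and in higher rank. In other words, one asks for the primitive ideals of $\Up$, and more generally for its prime ideals. Two lines of work serve as a guide.\vspace{1mm}

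$\bullet$ In finite type, the spectrum of $\Up$ is known from the work of Joseph \cite{Jo}, Gorelik \cite{Go} and Yakimov \cite{Ya}. The graded prime ideals are labelled by the Weyl group, and the others are recovered by the stratification of Goodearl and Letzter \cite{GL2}. Cauchon's method of deleting derivations \cite{Ca} shows that every prime quotient has the same skew field of fractions as a quantum torus. This is the quantum Gelfand-Kirillov property, see \cite{AD} and \cite[Chapter II.10]{BG}.\vspace{1mm}

$\bullet$ In affine type at $q=1$, Biswal and Sierra \cite{BS} proved that proper quotients of the enveloping algebras of loop and current algebras have polynomial growth. Petukhov and Sierra \cite{PS} have studied the ideals of these enveloping algebras further, and proved the Poisson Dixmier-Moeglin equivalence for the non-zero prime Poisson ideals of the symmetric algebra of a loop algebra.\vspace{1mm}

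The finite type theory uses the noetherian property, the finiteness of the set of roots, and the fact that prime quotients are domains. All three fail in affine type. There, the closest results that we know of concern finite dimensional modules. Ito and Terwilliger \cite{IT} classified the irreducible ones for $\widehat{sl_2}$ when neither generator is nilpotent, and Bowman \cite{Bo} treated the Borel subalgebra in all affine types.\vspace{1mm}

Our main result, Theorem \ref{thmGK}, applies to all affine types, twisted or not. It states that for every non-zero prime ideal $P$, the algebra $\Up/P$ is a Goldie ring of finite Gelfand-Kirillov dimension, and
\[
\Frac(\Up/P)\cong M_n\big(\Frac(\cT\otimes F)\big),
\]
where $\cT$ is a simple quantum torus and $F$ is a finitely generated field extension of $\C$. For the proof, the real root vectors are removed one at a time from the two ends of a convex order. A root vector that is regular in the current quotient is inverted, as in \cite{Ca}, and contributes a variable to the torus. A root vector that is a zero divisor turns out to be a fraction in the remaining generators. Only finitely many steps of the first kind occur, and what is left after them is an order in a matrix algebra. This is done in Sections \ref{sec2} to \ref{sec5}. It has the following consequences.\vspace{1mm}

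(a) A non-zero prime ideal is primitive if and only if $F=\C$. Such ideals are parametrized by triples $(D,\Psi,\zeta)$. Here $D$ is a finite set of real roots, $\Psi$ is the highest weight of a finite dimensional irreducible module over a `shifted' subalgebra of $\Up$, and $\zeta$ is a point of a torus. The zero ideal is also primitive. See Theorem \ref{thmprim} and Proposition \ref{propzero}.\vspace{1mm}

(b) The Goldie rank $n$ is the dimension of that module, and the Gelfand-Kirillov dimension is the rank of an explicit skew-symmetric matrix indexed by $D$. See Theorem \ref{thmprim}.\vspace{1mm}

(c) For $\widehat{sl_2}$, the triples that occur are found in closed form. This gives all the primitive ideals of $\Up$ and of $\bar{\mathcal A}_q$. See Theorem \ref{thmsl2} and Corollary \ref{corFM}.\vspace{1mm}

Two limitations should be stated. The parameter $q$ is assumed to be transcendental, mainly because Section \ref{sec3} uses the specialization $q\to1$. Also, in higher rank the pairs $(D,\Psi)$ that occur are characterized only by a finite recursive test, see Remark \ref{remadm}. The answer for $\widehat{sl_2}$ suggests that for fixed $\Psi$ they are labelled by the affine Weyl group. We do not prove this.\vspace{2mm}

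{\bf Notation 1.1.}
{\it The ground field is $\C$, and $q\in\C$ is transcendental. As the algebraic closure of a field of rational functions over $\C$ is isomorphic to $\C$, this covers an indeterminate $q$. We write $\N=\{0,1,2,\dots\}$ and $[r]=(q^r-q^{-r})/(q-q^{-1})$. Ideals are two-sided unless stated otherwise. The element $0$ counts as a zero divisor.}\vspace{2mm}

{\bf Notation 1.2.}
{\it $\fg$ is an affine Kac-Moody algebra with root lattice $Q$ and minimal positive imaginary root $\delta$. The words `graded', `homogeneous' and `degree' refer to $Q$. The weight of a homogeneous element is its degree modulo $\Z\delta$. A graded space is bounded if it has finitely many weights. The largest graded ideal contained in an ideal $P$ is denoted $P^\circ$. Since $Q$ can be totally ordered, primeness of a graded ideal can be tested on graded ideals. In particular, $P^\circ$ is prime if $P$ is.}

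\section{The algebra $\Up$ and its shifted subalgebras}\label{sec2}
In this section, we recall the PBW basis of $\Up$ and introduce the shifted subalgebras, together with their highest weight modules.

\subsection{Root vectors}
The positive real roots are arranged in a convex order
\begin{equation}\label{order}
\beta_1<\beta_2<\cdots<\delta<\cdots<\beta_{-1}<\beta_0 .
\end{equation}
There is a linear form $\eta$ on $Q$ which vanishes on $\delta$, is negative on the roots $\beta<\delta$, and is positive on the roots $\beta>\delta$. For homogeneous $r$ we write $\eta(r)=\eta(\deg r)$. The real root vectors $E_\beta$ and the imaginary root vectors $\psi_{i,k}$ are recalled in Appendix \ref{apA}. All the $\psi_{i,k}$ are placed at the position $\delta$ of (\ref{order}). The following statement combines the PBW theorem and the Levendorskii-Soibelman relations.

\begin{prop}[see \cite{Be,Da2} and {\cite[Section 3]{BN}}]\label{pbw}\hfill
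\begin{itemize}
\item[(i)] The $\psi_{i,k}$ commute, and the ordered monomials in the root vectors form a basis of $\Up$.
\item[(ii)] The ordered monomials in the root vectors of an interval of (\ref{order}) span a subalgebra. Let $r$ be an element of degree $\gamma$ in this subalgebra. If the real root $\beta$ immediately precedes (resp. follows) the interval, then $E_\beta r-q^{(\beta,\gamma)}rE_\beta$ (resp. $E_\beta r-q^{-(\beta,\gamma)}rE_\beta$) lies in the subalgebra.
\item[(iii)] Over $\mathbb Q[q]_{(q-1)}$, the ordered monomials span the subalgebra generated by the $E_i$. At $q=1$ it becomes the enveloping algebra of the positive part $\fn$ of $\fg$, and the root vectors become a basis of $\fn$.
\end{itemize}
\end{prop}

Let $\Gamma$ be the polynomial algebra in the $\psi_{i,k}$, and $\Gamma_+$ its augmentation ideal. Note that $\GK\Gamma=\infty$.

\begin{defn}
For $a,b\in\N$, the shifted subalgebra $R_{a,b}$ is the span of the ordered monomials that involve neither the $a$ least nor the $b$ greatest real roots.
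\end{defn}

Throughout, $R$ is a shifted subalgebra. Let $\beta$ be its least or greatest real root, let $x=E_\beta$, and let $R'$ be the shifted subalgebra obtained by omitting $\beta$. By Proposition \ref{pbw}, $R$ is an Ore extension
\begin{equation}\label{ore}
R=R'[x;\sigma,\partial],\qquad xr=\sigma(r)x+\partial(r),\qquad \sigma(r)=q^{\pm(\beta,\deg r)}r .
\end{equation}
The skew derivation $\partial$ has degree $\beta$. We put $\kappa=q^{\pm(\beta,\beta)}$, which is not a root of unity.

\begin{lem}\label{lemore}
Let $x$ be any real root vector of $R$, and $B$ any quotient of $R$. The powers of $x$ satisfy the left and right Ore conditions in $B$, and
\[
T_x(B)=\{b\in B\,|\,x^nb=0\text{ for some }n\}=\{b\in B\,|\,bx^n=0\text{ for some }n\}
\]
is an ideal. For any ideal $L$ of $R$, the subspace $L[x^{-1}]=\bigcup_nLx^{-n}$ is an ideal of $R[x^{-1}]$. In (\ref{ore}), $\partial$ is locally nilpotent.
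\end{lem}
\begin{proof}
Let $\lambda,\rho$ be left and right multiplication by $x$. We claim that each $u\in U_q(\fg)$ is killed by a product of operators $\lambda-c\rho$ with $c\ne0$. Applying a braid group automorphism, we may assume $x=E_j$. The claim then holds for the generators of $U_q(\fg)$ by the defining relations, and it passes to sums. Suppose that $u$ is killed by $f=\prod_k(\lambda-c_k\rho)$ and $u'$ by $f'=\prod_l(\lambda-c'_l\rho)$. The linear map $\lambda^a\mu^b\rho^c\mapsto x^aux^bu'x^c$ kills the ideal generated by $f(\lambda,\mu)$ and $f'(\mu,\rho)$. By the Nullstellensatz, this ideal contains a power of $\prod_{k,l}(\lambda-c_kc'_l\rho)$. So the claim passes to products.

Consequently, for each $u$ there is $d$ such that, for all $N\geq d$,
\[
x^Nu\in\sum_{i<d}\C\,x^iux^{N-i},\qquad ux^N\in\sum_{i<d}\C\,x^{N-i}ux^i .
\]
This gives the Ore conditions and the statements on $T_x(B)$ and $L[x^{-1}]$. In (\ref{ore}), one has $x^Nr\equiv\partial^N(r)$ modulo $Rx$ for $r\in R'$. Hence $\partial^N(r)=0$ for large $N$.
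\end{proof}

\subsection{Highest weight modules}
Let $\cN$ be the left ideal of $R$ generated by its root vectors $E_\beta$ with $\beta>\delta$. It is spanned by the ordered monomials that involve such a root vector. So it contains every homogeneous $r\in R$ with $\eta(r)>0$, and $\cN\Gamma\subset\cN$. If $\eta(r)=0$, then $r$ is congruent modulo $\cN$ to a unique $\pi(r)\in\Gamma$. The right $\Gamma$-module $R/\cN$ is free, which shows in passing that $R$ is not noetherian.

We use two kinds of $\Gamma$-algebras $K$. The first is $K=\C$, with $\Gamma$ acting through a character $\Psi$. The second is the graded field obtained from $\Gamma/\fp$, for a graded prime $\fp$, by inverting the non-zero homogeneous elements. In the second case $K=\C$ or $K=K_0[z^{\pm1}]$, where $K_0$ is a field and $\deg z$ is a positive multiple of $\delta$.

The $(R,K)$-bimodule $(R/\cN)\otimes_\Gamma K$ is graded by the values of $\eta$. Its top component is $vK$, where $v=1\otimes1$.

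\begin{defn}
$L_R(\Psi)$, resp. $L_R(\fp)$, is the quotient of $(R/\cN)\otimes_\Gamma K$ by the sum of all $\eta$-graded sub-bimodules with zero top component.
\end{defn}

In this quotient, the vectors killed by $\cN$ are those of $vK$. For homogeneous $r\in R$,
\begin{equation}\label{hw}
rv=0\iff \pi(r'r)\text{ vanishes in $K$ for all homogeneous $r'\in R$ with }\eta(r'r)=0 .
\end{equation}
The bimodule $L_R(\fp)$ is graded, is free over $K$, and has no non-zero proper graded sub-bimodule.

\section{The specialization $q\to1$ and the size of quotients}\label{sec3}
In this section, three finiteness properties are proved, see Proposition \ref{propfin}. They involve only graded dimensions, so they can be checked at $q=1$.

\subsection{Specialization of graded subspaces}
Choose a valuation ring $\cO$ of $\C$ that contains $\mathbb Q[q]$ and has $q-1$ in its maximal ideal. Its residue field $\Bbbk$ is algebraically closed of characteristic zero. In this section, Lie algebras are taken over $\Bbbk$. Let $U_\cO$ be the $\cO$-span of the ordered monomials, so that $U_\cO\otimes_\cO\Bbbk=U(\fn)$.

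For a graded subspace $Y\subset\Up$, let $\bar Y\subset U(\fn)$ be the image of $Y\cap U_\cO$. Finitely generated torsion-free $\cO$-modules are free, so $Y\cap U_\cO$ is a direct summand in each degree. Hence $Y$ and $\bar Y$ have the same graded dimensions. One has $\bar R=U(\fr)$, where $\fr\subset\fn$ is spanned by the specialized root vectors of $R$. Graded left or two-sided ideals of $R$ specialize to ideals of $U(\fr)$ of the same kind.

By \cite[Chapters 7, 8]{Kac}, the quotient $\mathfrak L$ of $[\fg,\fg]$ by its center is a possibly twisted loop algebra. It is a Lie algebra over $\Bbbk[u^{\pm1}]$, free of finite rank, where $\deg u$ is a positive multiple of $\delta$. Giving $u$ a non-zero value in an algebraically closed field yields a simple Lie algebra. The roots omitted from $\fr$ form two inversion sets, so $u\fr\subset\fr$. Thus $\fr$ is a $\Bbbk[u]$-lattice in $\mathfrak L$. Fix a homogeneous $\Bbbk[u]$-basis $b_1,\dots,b_p$ of $\fr$. The symmetric algebra $S(\fr)$ is the polynomial ring in the variables $u^nb_j$, $n\in\N$. We call $n$ the index of $u^nb_j$.

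The next lemma is a version of the reduction of monomials behind the growth theorem of \cite{BS}. We give a proof adapted to $\fr$.

\begin{lem}\label{lemred}
Let $J$ be an ideal of $S(\fr)$ stable under $\ad\fr$, and suppose that $J\cap S^d(\fr)\neq0$ with $d\geq1$. There is $C\in\N$ such that $S(\fr)/J$ is spanned by the monomials with fewer than $d$ factors of index $\geq C$.
\end{lem}
\begin{proof}
The space $N=\fr^{\otimes d}$ is free of rank $p^d$ over $\Bbbk[u_1,\dots,u_d]$. Identify $S^d(\fr)$ with the symmetric tensors in $N$. It is a finitely generated module over the ring $\Lambda$ of symmetric polynomials, of rank $p^d$ by Galois descent. The action of $\Lambda$ commutes with that of $\fr$. We first show that
\begin{equation}\label{gS}
g\,S^d(\fr)\subset J\quad\text{for some non-zero }g\in\Lambda .
\end{equation}

Let $e\in\fr$ be a real root vector, let $m$ be maximal with $(\ad e)^m\ne0$ on $\fr$, and put $\varepsilon=((\ad e)^m)^{\otimes d}$. For $h\in\Bbbk[u]$, the element $(he)^{md}\in U(\fr)$ acts on $N$ as a non-zero multiple of $\prod_ih(u_i)^m\,\varepsilon$. The products $\prod_ih(u_i)^m$ span $\Lambda$. Indeed, the products $\prod_{a=1}^{md}h(v_a)$ span the symmetric polynomials in $md$ variables, and repeating each $u_i$ exactly $m$ times maps these onto $\Lambda$, as the power sums show. Take $0\neq f\in J\cap S^d(\fr)$. We conclude that $J\supset\Lambda N'$, where $N'=U(\fr)\,\varepsilon\,U(\fr)f$.

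Extend scalars from $\Bbbk[u_1,\dots,u_d]$ to the algebraic closure $F$ of its fraction field. Then $N$ becomes the tensor product of the adjoint modules of the $d$ simple Lie algebras given by $u=u_i$. By the Chinese remainder theorem, $\fr\otimes_\Bbbk F$ maps onto the direct sum of these Lie algebras. So the tensor product is irreducible, and $N'$ spans it. Hence $\Lambda N'$ has rank $p^d$, and (\ref{gS}) follows.

Let $C$ be the total degree of $g$, and $u_1^{c_1}\cdots u_d^{c_d}$ its lexicographically greatest monomial. Suppose $C\le n_1\le\dots\le n_d$, and apply (\ref{gS}) to $\prod_iu^{n_i-c_i}b_{j_i}$. Modulo $J$, the monomial $\prod_iu^{n_i}b_{j_i}$ is then a combination of monomials whose index sequences are lexicographically smaller than $(n_1,\dots,n_d)$. They remain smaller after being sorted increasingly. The lexicographic order on sorted index sequences of a given length is a well-order, and it is compatible with multiplication by monomials. The lemma follows by induction.
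\end{proof}

\subsection{Finiteness properties}
\begin{prop}\label{propfin}\hfill
\begin{itemize}
\item[(i)] If $P$ is a non-zero ideal of $\Up$, then $\GK\Up/P<\infty$ and $P^\circ\ne0$.
\item[(ii)] Let $P$ be a non-zero graded ideal of $R$. There is a finite set $\Sigma$ of real roots of $R$ with the following property. If a graded left ideal $\mathfrak l\supset P$ contains a power of $E_\beta$ for each $\beta\in\Sigma$, then $R/\mathfrak l$ is bounded.
\item[(iii)] If a graded left ideal $\mathfrak l$ of $R$ contains $\cN$ and $\Gamma_+$, and $R/\mathfrak l$ is bounded, then $R/\mathfrak l$ is finite dimensional.
\end{itemize}
\end{prop}
\begin{proof}
For a non-zero graded ideal $P$ of $R$, Lemma \ref{lemred} applies to the ideal $J=\gr\bar P$ defined by the PBW filtration of $U(\fr)$.

(i) The number of spanning monomials in Lemma \ref{lemred} of height at most $n$ is bounded by a polynomial in $n$. This proves the first claim for graded $P$. In general, replace $P$ by its ideal of leading terms for a total order on $Q$ that refines the height. This does not change the growth. Next, the map $r\mapsto r\otimes t^{\deg r}$ gives an embedding
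\begin{equation}\label{core}
\Up/P^\circ\hookrightarrow(\Up/P)\otimes\C[Q],
\end{equation}
where $\C[Q]$ is the group algebra with basis $\{t^\gamma\}$. So $\Up/P^\circ$ has finite Gelfand-Kirillov dimension, and $P^\circ\ne0$.

(ii) Let $\Sigma$ be the set of real roots that are degrees of variables of index less than $C$. These variables are nilpotent modulo $\gr\bar{\mathfrak l}$, and imaginary variables have weight zero. So $S(\fr)/\gr\bar{\mathfrak l}$ is spanned by monomials with a bounded number of factors of non-zero weight. As $\fr$ is bounded, the claim follows.

(iii) We follow the usual argument for Weyl modules \cite{CP}. Let $v$ be the generator of $U(\fr)/\bar{\mathfrak l}$. It is killed by all root spaces of $\fr$ with $\eta\geq0$. Let $f$ be one of the $b_j$ with $\eta(f)<0$. Complete it to a homogeneous $sl_2$-triple $(e,h,f)$ in $\mathfrak L$, and put $f_n=u^nf$. Choose $k\geq1$ with $u^ke\in\fr$. Since $u^ke$ and the $u^nh$ with $n\geq1$ kill $v$,
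\[
(u^ke)\,f_{n_1}\cdots f_{n_N}v=-2\sum_{i<j}f_{k+n_i+n_j}\prod_{l\neq i,j}f_{n_l}\,v .
\]
By boundedness, $f_0^Nv=0$ for some $N\geq1$. Applying $(u^ke)^{N-1}$ gives $f_{(N-1)k}v=0$, and applying the $u^nh$ gives $f_nv=0$ for all larger $n$. So all but finitely many root vectors kill $v$. The module is therefore spanned by monomials in finitely many root vectors with $\eta<0$, applied to $v$. Being bounded, it is finite dimensional.
\end{proof}

\section{Terminal prime ideals and matrix algebras}\label{sec4}
In this section, we describe the prime ideals at which the procedure of Section \ref{sec5} stops.

\begin{defn}
A graded prime ideal $P$ of $R$ is terminal if every real root vector of $R$ is a zero divisor in $R/P$.
\end{defn}

A terminal ideal is non-zero, because $R$ is a domain.

\begin{prop}\label{propterm}
Let $P$ be a terminal ideal of $R$, and $B=R/P$. There is a unique graded prime $\fp$ of $\Gamma$ such that $V=L_R(\fp)$ has finite rank over $K$ and has annihilator $P$. Every element of $\End_K(V)$ has the form $c^{-1}b$, with $b\in B$ and $c\in B\cap K$ non-zero and homogeneous.
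\end{prop}
We call $\fp$ the highest weight of $P$.
\begin{proof}
Take $\Sigma$ as in Proposition \ref{propfin}(ii). The graded ideals $T_{E_\beta}(B)$, $\beta\in\Sigma$, are non-zero, so their intersection is non-zero. Hence $Ba$ is bounded for some homogeneous $a\neq0$. Choose $a$ so that $Ba$ has as few weights as possible. Then all non-zero graded left ideals contained in $Ba$ have the same weights. Replace $a$ by a non-zero homogeneous element of $Ba$ on which $\eta$ is maximal. Then $\cN a=0$, the top $\eta$-component of $Ba$ is $\Gamma a$, and every non-zero graded left ideal contained in $Ba$ meets $\Gamma a$. In particular, a homogeneous element of $Ba$ killed by $\cN$ lies in $\Gamma a$.

Let $\fp$ be the annihilator of $a$ in $\Gamma$, and let $g,g'\in\Gamma\setminus\fp$ be homogeneous. As $B$ is prime, $ga\,r\,g'a\neq0$ for some homogeneous $r$. The element $arg'a$ is killed by $\cN$, so it lies in $\Gamma a$. Hence $\eta(ar)=0$, and $ar$ acts on $g'a$ as some $g''\in\Gamma$. So $gg''g'a\ne0$, and $gg'\notin\fp$. Thus $\fp$ is prime.

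The criterion (\ref{hw}) holds with $a$ in place of $v$. Therefore $Ba\cong Rv\subset V$. Since $B$ is prime and $V=RvK$, the annihilator of $V$ is $P$.

Let $\Omega$ be the finite set of weights of $Rv$. Let $W$ be the quotient of $R$ by the left ideal generated by $\cN$ and by the homogeneous elements with weight outside $\Omega$. It is a bounded $(R,\Gamma)$-bimodule. By Proposition \ref{propfin}(iii), $W/W\Gamma_+$ is finite dimensional. By the graded Nakayama lemma, $W$ is finitely generated over $\Gamma$. As $V$ is a quotient of $W\otimes_\Gamma K$, it has finite rank.

The image of $a$ in $V$ is killed by $\cN$. So $a=v\otimes\xi$ in $\End_K(V)=V\otimes_KV^*$, with $\xi$ non-zero and homogeneous. The common kernel of $\xi R$ is a proper graded sub-bimodule of $V$, hence zero, so $\xi R$ spans $V^*$ over $K$. Thus $BaB$, which is spanned by $Rv\otimes\xi R$, spans $\End_K(V)$ over $K$. It is stable under multiplication by the scalars $\Gamma/\fp\subset K$, because $Rv$ is. Given $y\in\End_K(V)$, there is therefore a non-zero homogeneous $c\in\Gamma/\fp$ such that both $c\cdot1$ and $cy$ lie in $BaB$.

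For uniqueness, note that an element $b\in B$ with $\cN b=0$ maps any module $L_R(\fp')$ with annihilator $P$ into its top component. So $\fp'$ is the annihilator in $\Gamma$ of the set of these $b$.
\end{proof}

\begin{cor}\label{corfd}
Let $\Psi$ be a character of $\Gamma$. Then $L_R(\Psi)$ is finite dimensional if and only if $\fp=(\ker\Psi)^\circ$ is the highest weight of a terminal ideal of $R$. In that case, $\dim L_R(\Psi)$ is the rank of $L_R(\fp)$.
\end{cor}
\begin{proof}
The character $\Psi$ extends to $K$. If $\fp$ is the highest weight of a terminal ideal, then $R$ acts on $V\otimes_K\C$ through the full matrix algebra, so this module is $L_R(\Psi)$. Conversely, suppose that $L_R(\Psi)$ is finite dimensional. It is irreducible, since the top terms of a submodule form an $\eta$-graded submodule of the same dimension. If $P$ is its annihilator, then $P^\circ$ is prime, and all real root vectors are nilpotent modulo $P^\circ$. A non-zero homogeneous $b\in R/P^\circ$ with $\cN b=0$ maps $L_R(\Psi)$ onto its top line. So the highest weight of $P^\circ$ is $(\ker\Psi)^\circ$.
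\end{proof}

\section{Deleting the real root vectors}\label{sec5}
In this section, the graded prime quotients of $\Up$ are described, see Theorem \ref{thmgr}. In the first two subsections, $R=R'[x;\sigma,\partial]$ is as in (\ref{ore}), $P$ is a graded prime of $R$, and $B=R/P$.

\begin{defn}
Let $B$ be a graded subalgebra of a graded algebra $\cQ$, and $\cS$ the set of homogeneous elements of $B$ that are invertible in $\cQ$. We call $B$ a graded order in $\cQ$ if every element of $\cQ$ is both a left and a right fraction with numerator in $B$ and denominator in $\cS$.
\end{defn}

In this situation, $\cS$ is an Ore set and $\cQ=\cS^{-1}B$. We call $\cQ$ graded simple if it has no non-zero proper graded ideal.

\subsection{Regular steps}
For homogeneous $r\in R'$, put
\begin{equation}\label{theta}
\theta(r)=\sum_{n\geq0}\frac{\partial^n(\sigma^{-n}(r))\,x^{-n}}{(1-\kappa)\cdots(1-\kappa^n)}\ \in R[x^{-1}] .
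\end{equation}
The sum is finite by Lemma \ref{lemore}, and $x\theta(r)=\theta(\sigma(r))x$. By \cite[Section 2]{Ca}, $\theta$ extends to an isomorphism $R'[x^{\pm1};\sigma]\to R[x^{-1}]$ that fixes $x$. It is graded.

\begin{lem}\label{lemreg}
The rule $P[x^{-1}]=\theta(P')[x^{\pm1}]$ defines a bijection from the graded primes $P$ of $R$ modulo which $x$ is regular to the graded primes $P'$ of $R'$. Put $B'=R'/P'$. Then $B[x^{-1}]\cong B'[x^{\pm1};\sigma]$ and $\GK B\geq\GK B'+1$. If $B'$ is a graded order in a graded simple algebra $\cQ'$, then $B$ is a graded order in $\cQ'[x^{\pm1};\sigma]$, which is graded simple.
\end{lem}
\begin{proof}
Let $A$ be $R'$, $B'$ or $\cQ'$. In degree $\gamma$, conjugation by $x$ acts on the summand $A_{\gamma-n\beta}x^n$ of $A[x^{\pm1};\sigma]$ by $q^{\pm(\beta,\gamma-n\beta)}$. These scalars are distinct for distinct $n$. So the graded ideals of $A[x^{\pm1};\sigma]$ are the $L[x^{\pm1}]$ with $L$ a graded ideal of $A$, and primes correspond to primes. Ideals of $R$ extend to ideals of $R[x^{-1}]$ by Lemma \ref{lemore}, so primes of $R[x^{-1}]$ contract to primes of $R$. This proves the bijection and the graded simplicity.

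Let $Y\ni1$ be a finite dimensional graded subspace of $B'$, and choose $m\geq1$ with $\theta(Y)x^m\subset B$. The spaces $(\theta(Y)x^m)^n=\theta(Y^n)x^{mn}$ are independent, which gives the inequality. Finally, the denominators of an element of $\cQ'[x^{\pm1};\sigma]$ are cleared, on either side, by an element of $\theta(B')$ followed by a large power of $x$.
\end{proof}

\subsection{Singular steps}
Now put $B'=R'/(P\cap R')\subset B$. The maps $\sigma,\partial$ act on $B'$. For noetherian rings, results of the following kind are due to Goodearl and Letzter \cite{GL1}. Here the local nilpotence of $\partial$ replaces the chain condition.

If $L$ is a graded ideal of $B'$, then so is $L+\partial L$. For homogeneous $r_1,\dots,r_n\in L$, the Leibniz rule gives
\begin{equation}\label{leib}
\partial^n(r_1\cdots r_n)\equiv c\,\partial(r_1)\cdots\partial(r_n)\pmod L .
\end{equation}
Here $c$ is a non-empty sum of powers of $q$, so $c\ne0$.

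\begin{lem}\label{lemprime}
The ideal $P\cap R'$ of $R'$ is prime.
\end{lem}
\begin{proof}
If $L$ is a $\partial$-stable graded ideal of $B'$, then $LB=BL$ is an ideal of $B$. So a product of non-zero $\partial$-stable graded ideals is non-zero.

Let $L$ be a graded ideal with $L^n=0$. By (\ref{leib}), $(L+\partial L)^n\subset L$, so $L+\partial L$ is nilpotent too. If $L\neq0$, iteration and the local nilpotence of $\partial$ give a non-zero homogeneous element that is killed by $\partial$ and generates a nilpotent ideal. That ideal is $\partial$-stable, which is impossible. So $B'$ has no non-zero nilpotent graded ideal.

Suppose $L_1L_2=0$ for graded ideals $L_1,L_2$. Then $L_1\cap L_2=0$. For $r_i\in L_i$, the element $\partial(r_1)r_2=-\sigma(r_1)\partial(r_2)$ lies in $L_1\cap L_2$, so it is zero. Hence either $L_i$ may be replaced by $L_i+\partial L_i$. It follows that the $\partial$-stable ideals generated by $L_1$ and $L_2$ have zero product, and one of them vanishes.
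\end{proof}

\begin{lem}\label{lemsing}
Suppose that $x$ is a zero divisor in $B$, and that $B'$ is a graded order in a graded simple algebra $\cQ$. There is a unique $e\in\cQ$ of degree $\beta$ such that $\partial(r)=er-\sigma(r)e$ for all $r\in B'$. The ideal $P$ is the kernel of the homomorphism $R\to\cQ$ that extends $R'\to B'$ and sends $x$ to $e$. In particular, $B'\subset B\subset\cQ$.
\end{lem}
\begin{proof}
Suppose that $c\in\cQ$ has degree $k\beta$ with $k\geq1$, and that $cr=\sigma^k(r)c$ for all $r\in B'$. The relation then holds for all $r\in\cQ$. If $c\neq0$, then $c$ is invertible by graded simplicity, and taking $r=c$ gives $\kappa^{k^2}=1$. So $c=0$. In particular, $e$ is unique.

Let $\cS\subset B'$ be the set of denominators. It is stable under $\sigma$, so it is an Ore set in $B'[x;\sigma,\partial]$, with localization $\cQ[x;\sigma,\partial]$. Hence it satisfies the Ore conditions in $B$. We claim that its elements are regular in $B$. By symmetry, it suffices to show that the graded ideal $T=\{b\in B\,|\,sb=0\text{ for some }s\in\cS\}$ is zero.

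Since $x$ is a zero divisor, its powers are left linearly dependent over $B'$. Let $n$ be minimal such that $1,\dots,x^n$ are dependent, and put $F=\bigoplus_{i<n}B'x^i$. Then $F\cap T=0$. The set $L=\{r\in B'\,|\,rx^n\in F\}$ is a non-zero graded ideal of $B'$. Multiplication by $L$ lowers the degree in $x$ until it is less than $n$, so each $b\in B$ satisfies $L^kb\subset F$ for some $k$.

Suppose $T\neq0$. Then $T\cap T_x(B)\neq0$, so $T$ contains a homogeneous $b\neq0$ with $xb=0$. For large $k$, we have $L^kb\subset F\cap T=0$, and $L^k\ne0$ by Lemma \ref{lemprime}. The annihilator of $b$ in $B'$ is $\partial$-stable, because $\partial(r)b=xrb$. So $b$ is killed by a non-zero $\partial$-stable graded ideal of $B'$, and hence by a non-zero ideal of $B$. This contradicts primeness and proves the claim.

Thus $B$ embeds in the prime ring $\cS^{-1}B=\cQ[x;\sigma,\partial]/\mathcal I$, where $\mathcal I$ is a non-zero proper graded ideal. As $\cQ$ is graded simple, $\mathcal I$ is generated by a homogeneous monic polynomial $f=x^m+c_1x^{m-1}+\cdots$ of least degree $m\geq1$ in $x$. By minimality, $fr=\sigma^m(r)f$ for all $r\in\cQ$. Comparing the coefficients of $x^{m-1}$ gives
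\[
\partial(r)=er-\sigma(r)e,\qquad e=-c_1/(1+\kappa+\dots+\kappa^{m-1}).
\]
Put $\nu=x-e$, so that $\nu r=\sigma(r)\nu$, and write $f=\sum_kc'_k\nu^{m-k}$. Then $c'_k$ has degree $k\beta$, and $c'_kr=\sigma^k(r)c'_k$. By the first paragraph, $f=\nu^m$. Since $\cS^{-1}B$ is prime, $m=1$.
\end{proof}

\subsection{The graded prime ideals of $\Up$}
Fix an enumeration $\gamma_1,\gamma_2,\dots$ of all positive real roots, in which each term is the least or the greatest of those not yet listed. An example is $\beta_1,\beta_0,\beta_2,\beta_{-1},\dots$. Let $R^{(k)}$ be the shifted subalgebra obtained by omitting $\gamma_1,\dots,\gamma_k$.

Let $P$ be a non-zero graded prime of $\Up$. Put $P^{(0)}=P$, and define graded primes $P^{(k)}$ of $R^{(k)}$ as follows. If $E_{\gamma_k}$ is regular modulo $P^{(k-1)}$, then $P^{(k)}$ is given by Lemma \ref{lemreg}. Otherwise, $P^{(k)}=P^{(k-1)}\cap R^{(k)}$. The {\it diagram} $D$ of $P$ is the set of roots $\gamma_k$ for which the first case occurs.

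For a finite set $D$ of positive real roots, put $R_D=R^{(k)}$, where $k\in\N$ is minimal with $D\subset\{\gamma_1,\dots,\gamma_k\}$. Let $\cT_D$ be the quantum torus with generators $y_\beta^{\pm1}$, $\beta\in D$, and relations
\begin{equation}\label{torus}
y_\beta y_{\beta'}=q^{(\beta,\beta')}y_{\beta'}y_\beta\qquad(\beta<\beta').
\end{equation}

\begin{thm}\label{thmgr}
Let $P$ be a non-zero graded prime of $\Up$, with diagram $D$.
\begin{itemize}
\item[(i)] $D$ is finite, and the ideal $P^{(k)}$ of $R_D=R^{(k)}$ is terminal. If $\fp$ is its highest weight, then $P$ is determined by $(D,\fp)$.
\item[(ii)] Put $V=L_{R_D}(\fp)$. Then $\Up/P$ is a graded order in the graded simple noetherian algebra
\[
\cQ=\End_K(V)\otimes\cT_D .
\]
The degree zero part $K_0$ of $K$ is a finitely generated field extension of $\C$.
\item[(iii)] If $\gamma_l\notin D$, then $E_{\gamma_l}$ is nilpotent modulo $P^{(l-1)}$.
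\end{itemize}
\end{thm}
\begin{proof}
Put $B^{(l)}=R^{(l)}/P^{(l)}$. The number $\GK B^{(0)}$ is finite by Proposition \ref{propfin}(i). It drops by at least one at a regular step, and does not increase at a singular step. So $D$ is finite. For $l>k$, the element $E_{\gamma_l}$ is a zero divisor in $B^{(l-1)}\subset B^{(k)}$. Hence $P^{(k)}$ is terminal.

By Proposition \ref{propterm}, $B^{(k)}$ is a graded order in the graded simple algebra $\End_K(V)$, and $\fp$ determines $P^{(k)}$. Now go backwards, using Lemmas \ref{lemreg} and \ref{lemsing}. At each step $P^{(l)}$ determines $P^{(l-1)}$, and $B^{(l-1)}$ is a graded order in a graded simple algebra. This algebra is obtained from $\End_K(V)$ by adjoining one skew Laurent variable $x_\beta$ for each $\beta\in D\cap\{\gamma_l,\gamma_{l+1},\dots\}$. In particular, it is noetherian.

On $\End_K(V)$, the automorphism $\sigma$ attached to $\beta$ is conjugation by the operator $t_\beta$ that acts on $V_\gamma$ by $q^{\pm(\beta,\gamma)}$. This operator is $K$-linear because $(\beta,\delta)=0$. The elements $y_\beta=t_\beta^{-1}x_\beta$ commute with $\End_K(V)$ and satisfy (\ref{torus}). This gives the form of $\cQ$.

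Identify $\cQ$ with $M_n(K)\otimes\cT_D$ by means of a homogeneous basis of $V$. The images of the $E_i$ lie in $M_n(K')\otimes\cT_D$ for a graded subfield $K'\subset K$ with $K'_0$ finitely generated. This subalgebra is a bimodule direct summand of $\cQ$, so it is closed under the inverses that exist in $\cQ$. Hence $K'=K$.

For (iii), put $x=E_{\gamma_l}$. The right annihilators of the powers of $x$ stabilize, because $B^{(l-1)}$ is a subring of a noetherian ring. So some power of $x$ kills the non-zero ideal $T_x(B^{(l-1)})$, and this power is zero.
\end{proof}

\section{The prime and primitive ideals of $\Up$}\label{sec6}
In this section, the grading assumption is removed by adapting the stratification of \cite{GL2}. For general results of this kind on non-noetherian algebras, see \cite{Lo}.

\subsection{The quantum Gelfand-Kirillov property}
The exponents in (\ref{torus}) define an integral skew-symmetric form on $\Z^D$. Let $2d(D)$ be its rank. Bringing the form to normal form gives $\cT_D\cong\cT'_D\otimes Z_D$. Here the center $Z_D$ is a Laurent polynomial ring in $|D|-2d(D)$ variables, and $\cT'_D$ is a simple quantum torus in $2d(D)$ variables with center $\C$. So the algebra of Theorem \ref{thmgr} is
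\[
\cQ\cong M_n(\cT'_D)\otimes C,\qquad C=K\otimes Z_D,
\]
and its prime ideals are the $\fq\cQ$ with $\fq$ a prime of $C$.

\begin{thm}\label{thmGK}
Let $P$ be a non-zero prime ideal of $\Up$. Then $P^\circ\neq0$. Let $D,\cQ,C$ be attached to $P^\circ$.
\begin{itemize}
\item[(i)] Contraction from $\cQ$ gives an inclusion-preserving bijection from the primes $\fq$ of $C$ to the primes $P_1$ of $\Up$ with $P_1^\circ=P^\circ$. Its inverse also preserves inclusions.
\item[(ii)] If $P$ corresponds to $\fq$, then $M_n(\cT'_D)\otimes C/\fq$ is an Ore localization of $\Up/P$ at regular elements.
\item[(iii)] $\Up/P$ is a Goldie ring of finite Gelfand-Kirillov dimension, and
\[
\Frac(\Up/P)\cong M_n\big(\Frac(\cT'_D\otimes F)\big),
\]
where $F=\Frac(C/\fq)$ is a finitely generated extension of $\C$.
\end{itemize}
\end{thm}
\begin{proof}
By Proposition \ref{propfin}(i), $P^\circ\neq0$ and $\GK\Up/P<\infty$. Put $B=\Up/P^\circ$, and write $\cQ=\cS^{-1}B$.

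We first show that the elements of $\cS$ are regular modulo $P$. By (\ref{core}), $B$ is a subring of the prime ring $A=(\Up/P)\otimes\C[Q]$, which is spanned over $B$ by the central elements $t^\gamma$. A maximal $B$-independent set of these elements spans a free $B$-module $A'$. For each $\gamma$, the set $\{b\in B\,|\,bt^\gamma\in A'\}$ is a non-zero ideal. As $B$ is prime, each $y\in A$ satisfies $Ly\subset A'$ for some non-zero ideal $L$ of $B$. Suppose $sy=0$ with $s\in\cS$. By the Ore condition, each element of $Ly$ is killed by an element of $\cS$, so $Ly=0$. Since $AL$ is a non-zero ideal of $A$, we get $y=0$. The same holds on the other side.

So $\cS^{-1}(\Up/P)$ is a prime quotient of $\cQ$ that contains $\Up/P$. This applies to every prime $P_1$ with $P_1^\circ=P^\circ$. Conversely, $\cQ$ is noetherian, so $L\cQ$ is an ideal of $\cQ$ for each ideal $L$ of $B$ \cite[2.1.16]{MR}. Hence a prime of $\cQ$ contracts to a prime of $B$. The contraction contains no non-zero homogeneous element, because $\cQ$ is graded simple. This proves (i) and (ii).

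By (ii), $\Up/P$ is an order in the ring of fractions of a matrix algebra over a noetherian domain. This gives (iii).
\end{proof}

\subsection{Primitive ideals}
\begin{lem}\label{lemsep}
In Theorem \ref{thmgr}, suppose that $K_0=\C$. There is a homogeneous $s\in\Up/P$, invertible in $\cQ$, such that every non-zero graded ideal of $\Up/P$ contains a power of $s$.
\end{lem}
\begin{proof}
We construct such an element in each $B^{(l)}$, by descending induction. In the terminal algebra $B^{(k)}$, every non-zero graded ideal contains a non-zero homogeneous element of $K$, by Proposition \ref{propterm}. If $K=\C$, take $s=1$. If $K=\C[z^{\pm1}]$, take a positive power of $z$ that lies in $B^{(k)}$.

At a singular step, every non-zero graded ideal of $B$ meets $B'$, so the same element works.

At a regular step, let $s'\in B'$ be the element already found, and choose $m$ with $s_0=\theta(s')x^m\in B$. If $L$ is a non-zero graded ideal of $B$, then $L[x^{-1}]$ contains a power of $\theta(s')$, by the proof of Lemma \ref{lemreg}. So $s_0^Nx^N\in L$ for some $N$. Since $s_0$ and $x$ commute up to a scalar, $s=s_0x$ works.
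\end{proof}

\begin{defn}
Let $D$ be a finite set of positive real roots, and $\Psi$ a character of $\Gamma$. The pair $(D,\Psi)$ is admissible if $(D,(\ker\Psi)^\circ)$ is attached by Theorem \ref{thmgr} to a non-zero graded prime of $\Up$.
\end{defn}

\begin{thm}\label{thmprim}
A non-zero prime ideal $P$ of $\Up$ is primitive if and only if the field $F$ of Theorem \ref{thmGK} is $\C$. The non-zero primitive ideals are in bijection with the triples $(D,\Psi,\zeta)$, where $(D,\Psi)$ is admissible and $\zeta$ is any character of $Z_D$. For the ideal $P$ attached to such a triple,
\[
\Frac(\Up/P)\cong M_n(\Frac\cT'_D),\qquad n=\dim L_{R_D}(\Psi),\qquad \GK\Up/P=2d(D).
\]
\end{thm}
\begin{proof}
Put $B=\Up/P$. Suppose that $M$ is a faithful irreducible $B$-module. As $M$ has countable dimension, $\End_B(M)=\C$. For $c\in F$, the set $L=\{b\in B\,|\,cb\in B\}$ is a non-zero ideal, so $LM=M$ and $L$ kills no non-zero vector. The rule $\sum b_im_i\mapsto\sum(cb_i)m_i$, with $b_i\in L$, is therefore a well-defined endomorphism of $M$. It is a scalar $\lambda$, and faithfulness gives $c=\lambda$. So $F=\C$.

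Conversely, suppose $F=\C$. Then $\fq$ is maximal and $K_0=\C$. By Theorem \ref{thmGK}(i), a prime $P_1\supsetneq P$ satisfies $P_1^\circ\supsetneq P^\circ$. So it contains a power of the element $s$ given by Lemma \ref{lemsep} for $P^\circ$. On the other hand, $s$ is regular in $B$.

Suppose that $s-\lambda$ is left invertible in $B$ for all $\lambda\neq0$. As $B$ is Goldie, these elements are invertible. Their uncountably many inverses are linearly dependent, so $s$ is algebraic. Its minimal polynomial has no non-zero root, so $s$ is nilpotent, a contradiction. Hence some $s-\lambda$ with $\lambda\neq0$ lies in a maximal left ideal. On the corresponding irreducible module $s$ is not nilpotent, so the annihilator of this module is $P$.

The primes $\fq$ with $F=\C$ are the kernels of the characters of $K\otimes Z_D$. The characters of $K$ correspond to the characters $\Psi$ of $\Gamma$ with $(\ker\Psi)^\circ=\fp$. This gives the bijection, and $n$ is given by Corollary \ref{corfd}.

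Finally, $B\subset M_n(\cT'_D)$ gives $\GK B\le2d(D)$. Going backwards through the steps, one sees that for each $\gamma_l\in D$ the algebra $B$ contains $x_{\gamma_l}$ times a monomial in the $x_{\gamma_j}$ with $j<l$. These elements are diagonal matrices. Their entries at the top vector are monomials of $\cT'_D$ whose exponents generate the whole lattice. So $\GK B\geq2d(D)$.
\end{proof}

\begin{rem}\label{remadm}
Admissibility can be tested by running the procedure backwards. First, $L_{R_D}(\Psi)$ must be finite dimensional. The steps in $D$ impose no condition. At a step $\gamma_l\notin D$, the ideal $P^{(l)}$ must be stable under $\partial$, and the element $e$ of Lemma \ref{lemsing} must exist and be nilpotent. These conditions are also sufficient, since a ring between $B^{(l)}$ and its localization is prime. In particular, $(\{\gamma_1,\dots,\gamma_k\},\Psi)$ is admissible whenever $L_{R^{(k)}}(\Psi)$ is finite dimensional.
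\end{rem}

\begin{prop}\label{propzero}
The zero ideal of $\Up$ is primitive.
\end{prop}
\begin{proof}
Choose $\Psi$ so that the numbers $\Psi(\psi_{i,k})$ are algebraically independent. The left ideal $\cN+\Up\ker\Psi$ is proper. So some irreducible module has a non-zero vector on which $\Gamma$ acts by $\Psi$. Suppose that $f\neq0$ kills this module. Then $f$ is defined over a finitely generated field $\C_0\ni q$. By Proposition \ref{propfin}(i), the $\C_0$-form of $\Up/(f)$ has finite Gelfand-Kirillov dimension. But the $\C_0$-algebra generated by the $\Psi(\psi_{i,k})$ is a subquotient of it, and has infinite transcendence degree. This is a contradiction.
\end{proof}

\section{The primitive ideals of $\Up$ and $\bar{\mathcal A}_q$ for $\widehat{sl_2}$}\label{sec7}
In this section $\fg=\widehat{sl_2}$, and the classification is made explicit. With the conventions of \cite[Section 5]{Bas}, put $Y_k=E_{k\delta+\alpha_0}$ and $X_k=E_{k\delta+\alpha_1}$. The order (\ref{order}) reads $Y_0<Y_1<\dots<X_1<X_0$. Write $\psi_k=\psi_{1,k}$, and define $h_r\in\Gamma$ by
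\[
\psi(z)=1+(q-q^{-1})\sum_{k\geq1}\psi_kz^k=\exp\Big((q-q^{-1})\sum_{r\geq1}h_rz^r\Big).
\]
By \cite{Da1,BCP},
\begin{equation}\label{rel}
Y_kX_l-q^{-2}X_lY_k=\psi_{k+l+1},\quad [h_r,X_k]=\frac{[2r]}{r}X_{k+r},\quad [h_r,Y_k]=-\frac{[2r]}{r}Y_{k+r}.
\end{equation}
So, on products of $N$ elements $Y_k$ (or $X_k$), the operators $\ad h_r$ act as multiples of the power sums in the $N$ shifts of the indices.

We identify a character $\Psi$ of $\Gamma$ with the series $\Psi(z)=\Psi(\psi(z))$. Put $S_m=R_{m,0}$. This algebra is generated by $\Gamma$, all the $X_k$, and the $Y_k$ with $k\geq m$.

\subsection{Finite dimensional modules of the shifted subalgebras}
Let $\mathcal M$ be the set of rational functions
\[
\Psi(z)=g(z)\,\frac{f(q^{-2}z)}{f(z)},\qquad f,g\in\C[z],\quad f(0)=g(0)=1 .
\]
The degree of such a function is $\deg\Psi=\deg g$.

We use Hernandez's results on the shifted quantum affine algebra $U_q^\mu$ of $\widehat{sl_2}$ \cite[Theorems 4.12, 6.4]{He}. For each rational function $\Psi$ of degree $\mu$ with $\Psi(0)=1$, the algebra $U_q^\mu$ has an irreducible module $L(\Psi)$ with highest $\ell$-weight $\Psi$ and finite dimensional weight spaces. This module is finite dimensional if and only if $\Psi\in\mathcal M$.

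\begin{lem}\label{lemshift}
$L_{S_m}(\Psi)$ is finite dimensional if and only if $\Psi\in\mathcal M$ and $\deg\Psi\le m$. In that case, its dimension is $\dim L(\Psi)$.
\end{lem}
\begin{proof}
Suppose that $V=L_{S_m}(\Psi)$ is finite dimensional. Let $V_j$ be the span of the vectors $Y_{k_1}\cdots Y_{k_j}v$. By (\ref{rel}), the joint eigenvalues of $\psi(z)$ on $V_j$ have the form
\[
\Psi(z)\prod_{i=1}^j\frac{1-q^2a_iz}{1-q^{-2}a_iz},\qquad a_i\in\C .
\]
Let $t$ act on $V_j$ by $q^{-2j}$. Then $X_lt=q^{-2}tX_l$, so (\ref{rel}) gives $\tr(t\psi_k)=0$ for $k>m$. Thus $\tr(t\psi(z))$ is a polynomial of degree at most $m$. It equals $\Psi(z)$ times a rational function whose value at infinity is a non-empty sum of powers of $q$, hence is non-zero. So $\Psi$ is rational of degree at most $m$.

Now let $\Psi$ be any rational function of degree $\mu\le m$ with $\Psi(0)=1$. The algebra $S_m$ is presented by the commutativity of $\Gamma$, the relations (\ref{rel}), and the quadratic Drinfeld relations among the $X_k$ and among the $Y_k$, since these relations suffice to order all monomials. In $U_q^\mu$, one has $[x^+_l,x^-_{k+1}]=\phi^+_{k+l+1}/(q-q^{-1})$ whenever $k+l\geq\mu$. Hence
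\[
X_k\mapsto x_k^+,\qquad Y_k\mapsto-(\phi_0^+)^{-1}x^-_{k+1},\qquad h_r\mapsto h_r
\]
defines a homomorphism $S_m\to U_q^\mu$. On a weight space of $L(\Psi)$, the span of the operators $x_k^\pm$, $k\in\Z$, is a finite dimensional cyclic $\C[z^{\pm1}]$-module, with $z^{\pm1}$ acting through $\ad h_{\pm1}$. So it is already spanned by the operators with $k\geq k_0$, for any $k_0$. Therefore $L(\Psi)$ is generated over $S_m$ by its top vector, and has no other singular vector. Thus $L(\Psi)\cong L_{S_m}(\Psi)$, and Hernandez's theorem completes the proof.
\end{proof}

\subsection{The classification}
\begin{lem}\label{lemtwo}
The graded primes of $S_m$ modulo which $Y_m$ is nilpotent are the terminal ideals $P$ of $S_m$ and the ideals $(P\cap R_{m,1})[X_0]$. All these ideals are distinct. The ideal $P\cap R_{m,1}$ is terminal, with the same highest weight as $P$.
\end{lem}
\begin{proof}
Write $S_m=R_{m,1}[X_0;\sigma,\partial]$. The roots $a\alpha_0+b\alpha_1$ of $R_{0,1}$ satisfy $b\le2a$, with equality only for $\delta+\alpha_1$. Comparing degrees gives
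\[
\partial^{m+2}(Y_m)=cX_1^{m+1},\qquad \partial^{m+3}(Y_m)=0 .
\]
To see that $c\neq0$, pass to the quotient of $\Up$ by $E_0E_1=q^2E_1E_0$. There $h_1=(1-q^{-4})E_0E_1$, so by (\ref{rel}) $Y_m$ is a non-zero multiple of $E_0^{m+1}E_1^m$. Moreover, the formula $\partial(r)=X_0r-\sigma(r)X_0$ sends $E_0^aE_1^b$ to $(q^{-2a}-q^{2a-2b})E_0^aE_1^{b+1}$, which is non-zero for $b<2a$.

Let $P_1$ be a graded prime of $S_m$ that contains $Y_m^N$, and put $P'=P_1\cap R_{m,1}$. Applying $\partial^{N(m+2)}$ shows that $P'$ contains a power of $X_1$. The simultaneous shift of all indices is a polynomial in the power sums. So, by (\ref{rel}), all real root vectors of $R_{m,1}$ are nilpotent modulo $P'$. With Lemma \ref{lemprime}, this shows that $P'$ is terminal. If $X_0$ is a zero divisor modulo $P_1$, then $P_1$ is terminal too.

Suppose instead that $X_0$ is regular, and let $P''$ be the prime given by Lemma \ref{lemreg}. By (\ref{theta}), $P''\supset P'$. The algebra $R_{m,1}/P'$ is bounded by Proposition \ref{propterm}, so $\partial$ is nilpotent on it. By (\ref{leib}), a power of $P''+\partial P''$ lies in $P''$. So $P''$ is $\partial$-stable. Hence $P_1=P''[X_0]$ and $P''=P'$.

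It remains to consider any $\partial$-stable terminal ideal $P'$ of $R_{m,1}$, with module $V$. The ideal $P'[X_0]$ is prime, by Lemma \ref{lemreg}. The map $\partial$ extends to $\End_K(V)$, where $\sigma$ is conjugation by a diagonal operator $t$. The derivation $t^{-1}\partial$ preserves the center $K$ and has non-zero weight, so it kills $K$ and is inner. Thus $\partial(r)=er-\sigma(r)e$ for some $e$ of degree $\alpha_1$. Letting $X_0$ act by $e$ makes $V$ a highest weight module of $S_m$. Its annihilator $P$ is terminal, has the same highest weight as $P'$, and satisfies $P\cap R_{m,1}=P'$. By Lemma \ref{lemsing}, it is the only terminal ideal lying over $P'$.
\end{proof}

\begin{thm}\label{thmsl2}
For $\widehat{sl_2}$, the non-zero primitive ideals of $\Up$ are in bijection with the data
\[
m\in\N,\qquad \epsilon\in\{0,1\},\qquad \Psi\in\mathcal M\ \text{ with }\ \deg\Psi\le m,
\]
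together with a number $\zeta\in\C^*$ when $m+\epsilon$ is odd. The corresponding quotient has Gelfand-Kirillov dimension $2\lfloor(m+\epsilon)/2\rfloor$ and Goldie rank $\dim L(\Psi)$. It is a domain if and only if $\Psi$ is a polynomial.
\end{thm}
\begin{proof}
Start with a non-zero graded prime, and delete $Y_0,Y_1,\dots$ for as long as the steps are regular. By Proposition \ref{propfin}(i) and Lemma \ref{lemreg}, this stops at some $Y_m$. By Theorem \ref{thmgr}(iii), $Y_m$ is then nilpotent. So Lemma \ref{lemreg} puts the non-zero graded primes in bijection with the pairs formed by $m\in\N$ and a graded prime of $S_m$ modulo which $Y_m$ is nilpotent.

By Lemma \ref{lemtwo}, these pairs correspond to triples $(m,\epsilon,\fp)$. Here $\fp$ is the highest weight of a terminal ideal of $S_m$, and $\epsilon=1$ if $X_0$ is regular, while $\epsilon=0$ otherwise. Apply Theorem \ref{thmprim} with an enumeration that begins with $Y_0,\dots,Y_{m-1},X_0$. The diagram consists of the first $m+\epsilon$ roots.Invert the generator of $\cT_D$ attached to $X_0$, if there is one. Then all the relations read $y_iy_j=q^2y_jy_i$ for $i<j$. The corresponding skew form has rank $2\lfloor(m+\epsilon)/2\rfloor$. So $Z_D$ has one variable if $m+\epsilon$ is odd, and none otherwise. The possible $\Psi$ are given by Corollary \ref{corfd} and Lemma \ref{lemshift}. Finally, by (\ref{hw}) and (\ref{rel}), $L_{S_m}(\Psi)$ is one-dim\-en\-sion\-al if and only if $\Psi(\psi_k)=0$ for all $k>m$.
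\end{proof}

\begin{example}
Take $m=\epsilon=1$ and $\Psi(z)=1+(q-q^{-1})cz$. The quotient is defined by $E_0E_1-q^{-2}E_1E_0=c$. It is the $q$-oscillator algebra for $c\ne0$, and a quantum plane for $c=0$. The finite dimensional irreducible modules, among them those of \cite{IT}, account only for the cases $m+\epsilon\le1$.
\end{example}

For fixed $\Psi$, the pair $(m-\deg\Psi,\epsilon)$ runs over $\N\times\{0,1\}$. Its sum takes the value $0$ once and each positive value twice, exactly as the length function of the affine Weyl group does.

By \cite{T2} and \cite[Section 2]{Bas}, one has $\bar{\mathcal A}_q\cong\Up\otimes\mathcal Z$, where the center $\mathcal Z$ is a polynomial algebra. Its generators $\Delta_1,\Delta_2,\dots$ are, up to scalars, the coefficients of the quantum determinant of the Freidel-Maillet presentation \cite[Section 3]{Bas}. The center acts by scalars on every irreducible module, since such a module has countable dimension. We obtain:

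\begin{cor}\label{corFM}
The primitive ideals of $\bar{\mathcal A}_q$ are the ideals generated by a primitive ideal $P$ of $\Up$ and by the elements $\Delta_k-d_k$, $k\geq1$. Here the numbers $d_k\in\C$ are arbitrary, and $P$ is either zero or one of the ideals of Theorem \ref{thmsl2}. Distinct data give distinct ideals.
\end{cor}

\begin{appendix}
\section{Drinfeld-Jimbo presentation and root vectors}\label{apA}
Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\fg$, with the nodes $I=\{0,\dots,\ell\}$ numbered as in \cite{BN}. Let $(\alpha_i,\alpha_j)=d_ia_{ij}$ with positive integers $d_i$, and put $q_i=q^{d_i}$. The algebra $U_q(\fg)$ has generators $E_i,F_i,K_i^{\pm1}$. The $K_i$ commute, and
\[
K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}} .
\]
If $\lambda_i,\rho_i$ denote left and right multiplication by $E_i$, the $q$-Serre relations read
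\[
\prod_{k=0}^{-a_{ij}}\big(\lambda_i-q_i^{a_{ij}+2k}\rho_i\big)\,E_j=0\qquad(i\neq j).
\]
The $F_i$ satisfy the same relations. The algebra $\Up$ is generated by the $E_i$, with $\deg E_i=\alpha_i$, and the $q$-Serre relations are its defining relations.

Let $\eta(\delta)=0$ and $\eta(\alpha_i)=1$ for $i\neq0$. In \cite[Section 3]{BN}, a doubly infinite reduced word $(i_k)_{k\in\Z}$ is built from a regular dominant translation. It defines the roots
\[
\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})\quad(k>0),\qquad
\beta_k=s_{i_0}\cdots s_{i_{k+1}}(\alpha_{i_k})\quad(k\le0).
\]
In terms of Lusztig's automorphisms $T_i$, the corresponding root vectors are $T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$ and $T_{i_0}^{-1}\cdots T_{i_{k+1}}^{-1}(E_{i_k})$. For $i\neq0$ and $k\geq1$ such that $k\delta-\alpha_i$ is a root, put
\[
\psi_{i,k}=E_{k\delta-\alpha_i}E_i-q_i^{-2}E_iE_{k\delta-\alpha_i}.
\]
The order (\ref{order}) is opposite to the one in \cite{BN}. By the Levendorskii-Soibelman relations, both orders give a basis.
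\end{appendix}

\end{document}
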